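# Optimal overhead of syndrome-adapted quantum error correction with an unknown bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bath that keeps its memory between cycles of quantum error correction (QEC) changes the noise that each cycle must correct. Acharya, Mandayam, and Ng recently characterized when prescribed syndrome-adapted codes and projective measurements restore the logical state after every cycle, given the support of the initial bath state. Here, we extend their characterization to arbitrary instruments, which correct strictly more noise processes, and determine how many qubits guarantee that a protocol exists. For any known unitary coupling, constant or periodic in time, to a bath of $b$ qubits, $k+2b$ physical qubits protect $k$ logical qubits exactly and indefinitely. No knowledge of the bath state is needed, because a finite, deterministic start-up acting only on the system supplies it. The count $k+2b$ is optimal. Without syndrome adaptation, the optimal count is $k+4b$ for $k\ge3$, even if a start-up is allowed. Adaptation thus halves the worst-case redundancy.

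## I. Introduction

Codes tailored to known noise can be smaller than general-purpose codes. When the noise comes from a bath with memory, the tailoring must take the state of the bath into account. Len and Ng [1] extended the Knill–Laflamme conditions [2] to joint system-bath noise with an arbitrary bath state. Several uses of a memory channel can also be corrected as a single process, as in the work of Kretschmann and Werner [3] and in the strategic-code framework [4]. The information then needs to be recoverable only at the end.

Acharya, Mandayam, and Ng [5] required recovery after every cycle, and let each syndrome select the next code. Their main theorem gives necessary and sufficient conditions for given codes and projective measurements to achieve this. It assumes a known initial bath support, and it leaves open whether the conditions can be met. For generic Hamiltonian noise, their evidence is a parameter count and a five-cycle numerical search that carries no guarantee of success.

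For a single cycle, existence is well understood. Suppose the Knill–Laflamme conditions involve $s$ linearly independent operators. Knill, Laflamme, and Viola [6] found a $K$-dimensional code in any system of dimension of order $Ks^2$. Weaver [7] showed that dimension $(K-1)s$ can be too small, and conjectured that one more dimension always suffices. Zhang [8] recently proved that $Ks-1$ suffices, and Liu [9] proved the conjecture for $K=2$. We use these bounds and do not improve them.

In this work, we treat the multicycle problem. We classify all protocols that correct every cycle (Theorem 1). For unitary noise with a known bath support, we show that one system size serves for any number of cycles (Theorem 2). Our main result, Theorem 3, removes the need to know the support and gives matching lower bounds.

The start-up in Theorem 3 draws on indirect quantum control [10]. In particular, its Lie algebra has the structure found by Kato, Owari, and Maruyama [11] for continuously controlled probes. Its exactness in finite time is in the spirit of Refs. [12,13], and contrasts with the asymptotic purification produced by a fixed repeated measurement [14]. We prove the discrete-time statement that is needed here.

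We begin with a three-qubit example (Sec. II), state the results (Sec. III), apply them (Sec. IV), and discuss their limits (Sec. V). The proofs are in the appendices.

## II. A motivating example

Take three system qubits, with basis $|1\rangle,\dots,|8\rangle$, and one bath qubit. In every cycle they undergo $U=\sum_p|p\rangle\langle p|\otimes W_p$, where $W_1,\dots,W_8$ are

$$
\mathbb 1,\ \sigma_x,\ \sigma_y,\ \sigma_z,\ \frac{\mathbb 1+i\sigma_x}{\sqrt2},\ \frac{\mathbb 1+i\sigma_y}{\sqrt2},\ \frac{\mathbb 1+i\sigma_z}{\sqrt2},\ \frac{\sigma_x+\sigma_y}{\sqrt2}.
$$

The eight maps $W_p(\cdot)W_p^\dagger$ are linearly independent. If the bath state is unknown, a code must therefore compress each $|p\rangle\langle p|$ to a multiple of the identity. On a two-dimensional code, a rank-one operator can only give the multiple zero. These operators sum to $\mathbb 1$, so no code exists, even for one cycle.

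*Learning the bath.* Spend one cycle without logical data. Prepare $(|1\rangle+|4\rangle)/\sqrt2$, and afterwards measure in a basis containing $(|1\rangle\pm|4\rangle)/\sqrt2$. This applies $(\mathbb 1\pm\sigma_z)/2$ to the bath, leaving it in a known pure state $|\varphi\rangle$.

*Keeping it known.* Put $|\varphi_p\rangle=W_p|\varphi\rangle$. Any five Hermitian $2\times2$ matrices are linearly dependent, so $\sum_pc_p|\varphi_p\rangle\langle\varphi_p|=0$ for some real $c\ne0$. Scale $c$ so that its positive entries sum to one, and define

$$
|0_L\rangle=\sum_{c_p>0}\sqrt{c_p}\,|p\rangle,\qquad |1_L\rangle=\sum_{c_p<0}\sqrt{-c_p}\,|p\rangle .
$$

These codewords have disjoint supports and produce the same bath state, say $\sum_i\lambda_i|i\rangle\langle i|$. Hence $U|x_L\rangle|\varphi\rangle=\sum_i\sqrt{\lambda_i}\,|x,i\rangle|i\rangle$, with the system states $|x,i\rangle$ orthonormal. Measuring $i$ on the system preserves the logical qubit and leaves the bath in the known pure state $|i\rangle$. The construction can then be repeated forever.

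A general coupling does not offer a one-cycle measurement of the bath. We will see that a finite sequence of cycles can always do the same job.

## III. Multicycle correction and its cost

### A. Setup and notation

The system, bath, and logical spaces $\mathcal H_S,\mathcal H_B,\mathcal H_L$ have finite dimensions $D$, $d\ge2$, and $K\ge2$. We write $\mathcal L(\cdot)$ for the operators on a space. The noise comb is a known sequence of system-bath channels $\mathcal E^{(t)}$. It is *unitary* if $\mathcal E^{(t)}=U_t(\cdot)U_t^\dagger$, and *periodic* if also $U_{t+T}=U_t$ for some $T$. A time-independent Hamiltonian gives $T=1$.

A protocol has only classical memory, which holds the record $m$ of earlier outcomes. On branch $m$, the system is encoded by an isometry $V_m:\mathcal H_L\to\mathcal H_S$. The noise acts, and then an instrument $\{\mathcal I_{o|m}\}_o$ with finitely many outcomes acts on the system, giving the record $mo$. Reference [5] treats instruments made of a projective measurement, a recovery, and a change of code.

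**Definition 1** (Sequential correction [5]). Let $\mathcal B_\varnothing\subseteq\mathcal H_B$. A protocol *corrects* the comb if, for every initial state $V_\varnothing\rho V_\varnothing^\dagger\otimes\sigma$ with $\sigma$ supported on $\mathcal B_\varnothing$, the system marginal on every branch $m$ is proportional to $V_m\rho V_m^\dagger$.

Let $E_a$ be the Kraus operators of $\mathcal E^{(t)}$. For a bath subspace $\mathcal B$, put $E_\mu={}_B\langle i|E_a|\ell\rangle_B$, where $\mu=(a,i,\ell)$, and $|i\rangle$ and $|\ell\rangle$ run over orthonormal bases of $\mathcal H_B$ and $\mathcal B$. Define

$$
\mathcal S_t(\mathcal B)=\operatorname{span}\{E_\mu^\dagger E_\nu\}. \tag{1}
$$

This space contains $\mathbb 1$ and is closed under adjoints. An isometry $V$ is a *code for* such a space $\mathcal S$ if $V^\dagger AV\propto\mathbb 1$ for all $A\in\mathcal S$.

A code has the standard subsystem form [2,6]. Write $V^\dagger E_\mu^\dagger E_\nu V=\langle g_\mu|g_\nu\rangle\mathbb 1$, with the vectors $g_\mu$ spanning a *syndrome space* $G$. Then $J(\psi\otimes g_\mu)=E_\mu V\psi$ defines an isometry $J:\mathcal H_L\otimes G\to\mathcal H_S$. With $Y_a|\ell\rangle=\sum_i g_{(a,i,\ell)}\otimes|i\rangle$, we have

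$$
E_a(V\psi\otimes\varphi)=(J\otimes\mathbb 1_B)(\psi\otimes Y_a\varphi),\qquad\varphi\in\mathcal B. \tag{2}
$$

### B. Correction with arbitrary instruments

Let $Q_m$ project onto $\mathcal B_m$, and define the bath supports recursively by

$$
\mathcal B_{mo}=\operatorname{supp}\operatorname{Tr}_S\big[(\mathcal I_{o|m}\otimes\mathrm{id})\,\mathcal E^{(t)}(V_mV_m^\dagger\otimes Q_m)\big]. \tag{3}
$$

**Theorem 1.** *A protocol corrects the comb if and only if, in every cycle $t$ and on every incoming branch $m$ with $\mathcal B_m\neq0$:*

*(i) $V_m$ is a code for $\mathcal S_t(\mathcal B_m)$;*

*(ii) there is a positive operator-valued measure (POVM) $\{M_o\}$ on its syndrome space such that, for all $\rho$ and $\gamma$,*

$$
\mathcal I_{o|m}\big(J(\rho\otimes\gamma)J^\dagger\big)=\operatorname{Tr}(M_o\gamma)\,V_{mo}\rho V_{mo}^\dagger .
$$

*The unnormalized joint state on each branch is then $V_m\rho V_m^\dagger\otimes\tau_m$, where*

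$$
\tau_{mo}=\sum_a\operatorname{Tr}_G\big[(M_o\otimes\mathbb 1)\,Y_a\tau_mY_a^\dagger\big]. \tag{4}
$$

*Given (i), every POVM and every choice of next encodings $V_{mo}$ is realized by some instrument.*

The proof is in App. A. Condition (i) involves only the code, and the measurement is then a free choice of POVM on $G$. The protocols of Ref. [5] are a special case, and Example 2 shows that they are strictly less powerful.

### C. Existence and optimal overhead

Put $s_r=r^2(d^2-1)+1$, so that $s_1=d^2$.

**Theorem 2** (Known support). *Let $\dim\mathcal B_\varnothing=r$.*

*(a) If $D\ge Ks_r$, every unitary comb can be corrected for all cycles, using projective measurements. On each branch, any code for the current cycle admits a continuation.*

*(b) If $r<d$ and $D\le(K-1)s_r$, some unitary comb has no code for its first cycle.*

A *start-up* is a finite number of cycles, with operations on the system only, that precedes the loading of the logical state. Its record may determine the protocol that follows. A protocol is *nonadaptive* if its encodings and instruments depend only on the cycle number and the start-up record. It may still use each syndrome for the recovery in the same cycle.

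**Theorem 3** (Unknown bath).

*(a) If $D\ge Kd^2$, every periodic unitary comb has a start-up of fixed finite length after which it can be corrected for all cycles. This holds for every initial system-bath state and every outcome of the start-up.*

*(b) If $D\le(K-1)d^2$, there is a periodic unitary comb that no protocol corrects for two consecutive periods, whatever the starting time and the bath state. In particular, no start-up helps.*

*(c) Nonadaptive protocols correct every unitary comb if $D\ge Ks_d$. If $D\le(K-1)[(d^2-1)^2+1]$, the conclusion of (b) holds for nonadaptive protocols.*

The existence statements are proved in Apps. B and C, and the lower bounds in App. D.

**Corollary.** *For $k$ logical qubits and $b$ bath qubits, the least number of physical qubits that suffices for all periodic unitary combs is as follows.*

| Protocol | Knowledge of the bath | Physical qubits |
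|---|---|---|
| Adaptive, with start-up | none | $k+2b$, for $k\ge1$ |
| Adaptive, no start-up | support of dimension $2^a<2^b$ | $k+2b+2a$, for $k\ge2$ |
| Nonadaptive, start-up allowed | none | $k+4b$, for $k\ge3$ |

*Proof.* Sufficiency follows from $s_r\le r^2d^2$. Removing one qubit halves $D$. The three lower bounds then apply because, respectively,

$$
1-\tfrac1K\ge\tfrac12,\qquad \big(1-\tfrac1K\big)\big(1-\tfrac1{d^2}\big)\ge\tfrac9{16},\qquad \big(1-\tfrac1K\big)\tfrac{(d^2-1)^2+1}{d^4}\ge\tfrac78\cdot\tfrac58,
$$

and each right-hand side is at least $1/2$. ∎

We add two remarks. First, Theorem 2(a) removes the need to search a tree of syndrome histories. The controller stores the current support and finds a code only for the branch that occurs.

Second, for $K=2$, Liu's theorem [9] states that a code exists whenever $\dim\mathcal S<D$. Using it in place of Lemma 1 below weakens the hypothesis of Theorem 2(a) to $D\ge s_r+1$, and that of Theorem 3(a) to $D\ge d^2+1$. By Theorem 3(b), $D=d^2+1$ is the exact threshold for one logical qubit.

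## IV. Examples

### A. Example 1: A common qutrit bath

Reference [5] couples five qubits to a qutrit through ten random local Hamiltonians. Starting from a known rank-two support, it finds codes numerically for five cycles. For an unknown qutrit state, it finds no exact code.

Here $D=32$ and $d^2=9$. By Theorem 3(a), after a start-up these five qubits can hold a logical *qutrit* forever, for every Hamiltonian and every initial bath state. By the second remark, four qubits suffice for a logical qubit.

Both ingredients are needed in the worst case. Without adaptation, even six qubits can fail to hold a logical qubit, since $64\le(9-1)^2+1$. Without a start-up, five qubits can fail on a rank-two support, since $32\le s_2=33$.

### B. Example 2: Projective measurements are not enough

Take two system qubits, one bath qubit, and $K=2$. The first noise map discards qubit 2 and the bath, and replaces them with a Bell pair. For the second map, let $|\varphi_j\rangle$, $j=1,2,3$, be qubit states whose Bloch vectors form an equilateral triangle about the origin. Its Kraus operators are

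$$
\sqrt{2/3}\;A_j\otimes|\varphi_j^\perp\rangle\langle\varphi_j^\perp|,\qquad (A_1,A_2,A_3)=(\mathbb 1,Z_1,Z_2).
$$

If the bath enters cycle 2 in $|\varphi_j\rangle$, only two of the errors occur, and an eigenspace of their product is a code. For any other support, all three occur. Then $\mathcal S_2$ contains every diagonal matrix, and there is no code.

Cycle 1 has a code, namely qubit 1 with qubit 2 fixed. For any code, $\dim G\le D/K=2$. The Bell pair then forces $\dim G=2$, so $J$ is unitary and $G$ is maximally entangled with the bath. A three-outcome POVM on $G$ steers the bath to the states $|\varphi_j\rangle$, so both cycles can be corrected.

A projective measurement $\{\Pi_o\}$ on the system, however, has $J^\dagger\Pi_oJ=\mathbb 1\otimes M_o$, which makes each $M_o$ a projector. It leaves either the full bath support or two orthogonal pure states, and no two $|\varphi_j\rangle$ are orthogonal. This comb is therefore correctable, although no codes and projective measurements satisfy the conditions of Ref. [5].

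## V. Discussion

For periodic unitary noise, the syndrome record is worth $2b$ physical qubits in the worst case, once $k\ge3$. A pure bath imposes at most $d^2$ constraints on a code, whereas an unknown bath can impose about $d^4$. The start-up purifies the part of the bath that affects the system, and the syndromes keep it pure.

As in Ref. [5], we assume ideal operations and an exactly known interaction. Theorems 2 and 3 also require unitary noise, since dissipation can enlarge the bath support. The length of the start-up depends on the interaction, and we give no explicit bound on it. The lower bounds are worst-case statements, and those in Theorem 3 use a period greater than one.

For $K\ge3$, dimensions between $(K-1)d^2$ and $Kd^2$ are not all settled. This gap does not affect the qubit counts, and Weaver's conjecture would close it. We also leave open the cost of fixing the codes in advance while adapting the recoveries.

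## Appendix A: Proof of Theorem 1

*Sufficiency.* Suppose the state on branch $m$ is $V_m\rho V_m^\dagger\otimes\tau_m$, with $\tau_m$ independent of $\rho$ and supported on $\mathcal B_m$. By Eq. (2), the noise produces $\rho\otimes\sum_aY_a\tau_mY_a^\dagger$, embedded by $J$. Condition (ii) and linearity give the product form on branch $mo$, together with Eq. (4).

The map in Eq. (4) is completely positive, and it sends $Q_m$ to an operator with support $\mathcal B_{mo}$. Hence $\operatorname{supp}\tau_{mo}\subseteq\mathcal B_{mo}$, with equality if $\operatorname{supp}\tau_m=\mathcal B_m$. Induction proves sufficiency.

*Necessity.* Choose $\sigma$ with support $\mathcal B_\varnothing$, and assume that (i) and (ii) hold before cycle $t$. The state on branch $m$ is then a product with $\operatorname{supp}\tau_m=\mathcal B_m$. Take $|\ell\rangle$ to be an eigenbasis of $\tau_m$ on $\mathcal B_m$, and let $R_{oj}$ be Kraus operators of $\mathcal I_{o|m}$.

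For a pure input $\psi$, the system marginal on branch $mo$ is a sum, with positive weights, of the outer products of the vectors $R_{oj}E_\mu V_m\psi$. Each of these vectors must be a multiple of $V_{mo}\psi$. As this holds for every $\psi$, linearity gives

$$
R_{oj}E_\mu V_m=c_{oj\mu}V_{mo}.
$$

Using $\sum_{o,j}R_{oj}^\dagger R_{oj}=\mathbb 1$, we obtain $V_m^\dagger E_\mu^\dagger E_\nu V_m=\sum_{o,j}c_{oj\mu}^*c_{oj\nu}\mathbb 1$. This is (i).

Next, $R_{oj}J(\psi\otimes g_\mu)=c_{oj\mu}V_{mo}\psi$, and the $g_\mu$ span $G$. Thus $R_{oj}J=V_{mo}\otimes\langle u_{oj}|$ for some $u_{oj}\in G$. The operators $M_o=\sum_j|u_{oj}\rangle\langle u_{oj}|$ sum to the identity and satisfy (ii).

*Realization.* Decompose a given POVM in this way and put $R_{oj}=V_{mo}(\mathbb 1\otimes\langle u_{oj}|)J^\dagger$. Add the Kraus operator $\mathbb 1-JJ^\dagger$ to any one outcome. ∎

## Appendix B: Continuation from a known support

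The following is a slightly weaker form of Zhang's bound [8], whose variational method is described in Ref. [9]. We include a proof for completeness.

**Lemma 1.** *Let $\mathcal S\subseteq\mathcal L(\mathcal H_S)$ have dimension $s$, contain $\mathbb 1$, and be closed under adjoints. If $D\ge Ks$, there is a code for $\mathcal S$.*

*Proof.* Take a Hermitian basis $A_1=\mathbb 1,A_2,\dots,A_s$. For a $D\times K$ matrix $x$, let $Z_l$ be the traceless part of $x^\dagger A_lx$. Minimize $\Phi=\sum_l\operatorname{Tr}Z_l^2$ subject to $\operatorname{Tr}x^\dagger x=1$, and suppose that the minimum is positive.

Stationarity gives $\sum_lA_lxZ_l=\Phi x$. Since $Z_1-\Phi\mathbb 1$ has nonzero trace, this is a nontrivial linear relation among the $Ks$ vectors $A_lx|j\rangle$. Some unit vector $y$ is therefore orthogonal to all of them.

The matrices $\sqrt{1-\theta}\,x+\sqrt\theta\,|y\rangle\langle j|$ satisfy the constraint, and they replace $Z_l$ by

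$$
(1-\theta)Z_l+\theta\langle y|A_l|y\rangle\big(|j\rangle\langle j|-\mathbb 1/K\big).
$$

The derivative of $\Phi$ at $\theta=0$ is $-2\Phi+2\sum_l\langle y|A_l|y\rangle\langle j|Z_l|j\rangle$. Summing over $j$ gives $-2K\Phi<0$, which contradicts minimality. Hence $\Phi=0$, and $\sqrt K\,x$ is a code. ∎

*Proof of Theorem 2(a).* For unitary noise and $\dim\mathcal B=r$, Eq. (1) has $d^2r^2$ generators. Unitarity gives $\sum_iE_{i\ell}^\dagger E_{i\ell'}=\delta_{\ell\ell'}\mathbb 1$, which supplies $r^2-1$ independent relations among them. Thus $\dim\mathcal S_t(\mathcal B)\le s_r$, and Lemma 1 provides a code on every branch with $\dim\mathcal B_m\le r$.

For any such code, measure $G$ in an orthonormal basis $\{|o\rangle\}$. This is the projective measurement with projectors $J(\mathbb 1\otimes|o\rangle\langle o|)J^\dagger$ and $\mathbb 1-JJ^\dagger$. There is only one operator $Y$ in Eq. (4), so

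$$
\mathcal B_{mo}=(\langle o|\otimes\mathbb 1)\,Y\,\mathcal B_m .
$$

Its dimension is at most $r$. The construction continues indefinitely, and Theorem 1 applies. ∎

The first claim of Theorem 3(c) follows by taking a code for $\mathcal S_t(\mathcal H_B)$ in every cycle, with the one-outcome POVM.

## Appendix C: The start-up

Assume $D>d$, so that $D\ge3$. Put $F_t=U_t\cdots U_1$, $F_0=\mathbb 1$, and $F=F_T$. Define the groups

$$
H_t=F_t^\dagger\,(SU(D)\otimes\mathbb 1)\,F_t,
$$

with Lie algebras $\mathfrak h_t$. Periodicity gives $H_{t+T}=F^\dagger H_tF$. Applying $C_t\in SU(D)$ to the system after cycle $t$, and $C_0$ at the beginning, produces

$$
C_nU_n\cdots C_1U_1C_0=F_n\,h_n\cdots h_0,\qquad h_t=F_t^\dagger C_tF_t\in H_t. \tag{C1}
$$

### 1. The generated group

Let $\mathfrak g$ be the real Lie algebra generated by all the $\mathfrak h_t$, and let $\mathfrak g_{\mathbb C}=\mathfrak g+i\mathfrak g$. This space is closed under adjoints and under commutators with $\mathfrak{sl}(D)\otimes\mathbb 1$. Since $\mathcal L(\mathcal H_S)=\mathfrak{sl}(D)\oplus\mathbb C\mathbb 1$ is a sum of inequivalent irreducible representations, Schur's lemma gives

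$$
\mathfrak g_{\mathbb C}=\big(\mathfrak{sl}(D)\otimes\mathcal A\big)\oplus(\mathbb 1\otimes\mathfrak k)
$$

for subspaces $\mathcal A,\mathfrak k\subseteq\mathcal L(\mathcal H_B)$.

The space $\mathcal A$ contains $\mathbb 1$ and is closed under adjoints. It is also closed under products, because the matrix units satisfy $[e_{12}\otimes X,e_{23}\otimes X']=e_{13}\otimes XX'$. The structure theorem for finite-dimensional $*$-algebras then gives

$$
\mathcal H_B=\bigoplus_lB_l\otimes B_l',\qquad\mathcal A=\bigoplus_l\mathcal L(B_l)\otimes\mathbb 1_{B_l'}.
$$

Consider

$$
\mathfrak s=\big(\mathfrak{sl}(D)\otimes\mathcal A\big)\oplus\big(\mathbb 1\otimes[\mathcal A,\mathcal A]\big)=\bigoplus_l\mathfrak{sl}(\mathcal H_S\otimes B_l)\otimes\mathbb 1_{B_l'}.
$$

It lies in $\mathfrak g_{\mathbb C}$, since the component of $[e_{12}\otimes X,e_{21}\otimes X']$ along $\mathbb 1_S$ is $\mathbb 1\otimes[X,X']/D$. It is an ideal, since $[\mathfrak k,\mathcal A]\subseteq\mathcal A$. Its Hilbert–Schmidt complement in $\mathfrak g_{\mathbb C}$ is also an ideal, and lies in $\mathbb 1\otimes\mathcal L(\mathcal H_B)$.

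Projecting $\mathfrak h_t$ onto this complement gives a representation of $\mathfrak{su}(D)$ of dimension $d<D$, which must be trivial. Every $\mathfrak h_t$ thus lies in $\mathfrak s$, and $\mathfrak g_{\mathbb C}=\mathfrak s$. So $\mathfrak g$ is the Lie algebra of the compact connected group

$$
\Gamma=\bigoplus_lSU(\mathcal H_S\otimes B_l)\otimes\mathbb 1_{B_l'},
$$

and $H_t\subseteq\Gamma$ for all $t$.

### 2. A rotating frame for the bath

By the previous step, $A\mapsto F_t^\dagger(A\otimes\mathbb 1)F_t$ is a unital $*$-homomorphism from $\mathcal L(\mathcal H_S)$ into $\mathcal L(\mathcal H_S)\otimes\mathcal A$. On each $\mathcal H_S\otimes B_l$, any such map is unitarily equivalent to $A\mapsto A\otimes\mathbb 1$. After adjusting one phase per block, we obtain $f_t\in\Gamma$ with

$$
F_t^\dagger(A\otimes\mathbb 1)F_t=f_t^\dagger(A\otimes\mathbb 1)f_t .
$$

Then $F_tf_t^\dagger$ commutes with all system operators. For some bath unitaries $\Theta_t$, we therefore have

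$$
F_t=(\mathbb 1\otimes\Theta_t)f_t,\qquad U_t=(\mathbb 1\otimes\Theta_t)\,f_tf_{t-1}^\dagger\,(\mathbb 1\otimes\Theta_{t-1}^\dagger). \tag{C2}
$$

In the frame defined by $\Theta_t$, the noise belongs to $\Gamma$. It preserves each block and acts trivially on $B_l'$.

### 3. Exact control in finite time

We show that $H_{N_0}\cdots H_0=\Gamma$ for some $N_0$.

Among all $n$ and all points $(h_n,\dots,h_0)$, choose one where the product map into $\Gamma$ has a differential of largest rank. Put $h=h_n\cdots h_0$. After left translation to the identity, the image of the differential is

$$
\mathfrak t=\sum_{t\le n}\operatorname{Ad}\big((h_{t-1}\cdots h_0)^{-1}\big)\,\mathfrak h_t .
$$

Appending later factors keeps these summands and cannot increase the rank. Hence

$$
\operatorname{Ad}(h^{-1}w^{-1})\,\mathfrak h_u\subseteq\mathfrak t \tag{C3}
$$

for all $u>n$ and all $w\in H_{u-1}\cdots H_{n+1}$.

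By compactness, there are arbitrarily large $j$ with $F^j$ arbitrarily close to $\mathbb 1$. Each element of $H_t$ or $\mathfrak h_t$ is therefore a limit of elements belonging to arbitrarily late times $t+jT$. Any finite product of elements of the $H_t$ can thus be approximated by a product in increasing time order, using only times after $n$. Since $\mathfrak t$ is closed, Eq. (C3) extends to every $u\ge0$ and every $w$ in the group generated by the $H_t$.

The span of all these spaces $\operatorname{Ad}(w^{-1})\mathfrak h_u$ contains each $\mathfrak h_t$ and is invariant under each $H_t$. It therefore contains $\mathfrak g$, and $\mathfrak t=\mathfrak g$.

The product map is thus a submersion at the chosen point. For $qT>n$, the set $\Omega=H_{qT-1}\cdots H_0$ contains a translate of some ball $\mathcal N=\{g\in\Gamma:\|g-\mathbb 1\|<\eta\}$.

The later groups of $qT$ factors give the sets $F^{-jq}\Omega F^{jq}$. Conjugation by $F$ preserves $\mathfrak g$, hence $\Gamma$, and also the norm. Each of these sets therefore contains a translate of the same $\mathcal N$. As $\mathcal N$ is invariant under conjugation in $\Gamma$, the product of $v$ consecutive sets contains a translate of $\mathcal N^v$. Since $\Gamma$ is compact and connected, $\mathcal N^v=\Gamma$ for large $v$. This proves the claim.

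### 4. Proof of Theorem 3(a)

The hypothesis $D\ge Kd^2$ implies $D>d$. Choose an orthonormal basis of each $B_l$, and list the projectors $|i\rangle\langle i|_{B_l}\otimes\mathbb 1_{B_l'}$ as $P_1,P_2,\dots$. There are at most $d<D$ of them. Choose $X_j\in SU(D)$ with $X_j|1\rangle=|j\rangle$. Then

$$
\Upsilon=\sum_jX_j\otimes P_j\in\Gamma .
$$

Reset the system to $|1\rangle$, which makes the joint state a product. By step 3, we can choose controls with $h_{N_0}\cdots h_0=f_{N_0}^\dagger\Upsilon$. By Eqs. (C1) and (C2), the evolution over $N_0$ cycles is exactly $(\mathbb 1\otimes\Theta_{N_0})\Upsilon$.

Now measure the system in the basis $|j\rangle$. In the rotating frame, outcome $j$ leaves the bath supported on the range of $P_j$. The bath is then in a known block $l$, with $B_l$ in a known pure state.

By Eq. (C2), all later noise is a unitary comb on $\mathcal H_S\otimes B_l$, while $B_l'$ takes no part. The change of bath frame does not affect system marginals. Since $D\ge K(\dim B_l)^2$, Theorem 2(a) applies with $r=1$. ∎

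## Appendix D: Lower bounds

Put $q=\lceil D/(K-1)\rceil$, and split $\mathbb 1_S$ into orthogonal projectors $\Pi_1,\dots,\Pi_q$ of rank at most $K-1$, as in Ref. [7]. We use noise of the form $U=\sum_p\Pi_p\otimes W_p$. For this noise, Eq. (1) is the span of

$$
\sum_p\operatorname{Tr}\big(XW_pX'W_p^\dagger\big)\,\Pi_p,\qquad X\in\mathcal L(\mathcal H_B),\quad X'\in\mathcal L(\mathcal B). \tag{D1}
$$

Call $p$ *active* for a code $V$ if $\Pi_pV\ne0$. At least one $p$ is active.

**Lemma 2.** *For any code, the maps $W_p(\cdot)W_p^\dagger$ with $p$ active are linearly dependent on $\mathcal L(\mathcal B)$. In particular, for every unit $\varphi\in\mathcal B$, the projectors onto the active vectors $W_p\varphi$ are linearly dependent.*

*Proof.* Otherwise, linear combinations of the operators (D1) give arbitrary coefficients to the active $\Pi_p$. Then $V^\dagger\Pi_pV\propto\mathbb 1$ for each active $p$. Its rank is below $K$, so it vanishes, which is a contradiction. ∎

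### 1. Proof of Theorem 2(b)

Conjugation by unitaries splits $\mathcal L(\mathcal H_B)$ into two inequivalent irreducible representations, $\mathbb C\mathbb 1$ and $\mathfrak{sl}(d)$. By the density theorem for semisimple representations, the maps $W(\cdot)W^\dagger$ span all block-diagonal maps on this sum. That space has dimension $(d^2-1)^2+1$.

If $r<d$, then $\mathbb 1\notin\mathcal L(\mathcal B)$, so taking the traceless part is injective on $\mathcal L(\mathcal B)$. The restrictions to $\mathcal L(\mathcal B)$ therefore span a space of dimension $1+r^2(d^2-1)=s_r$. For $q\le s_r$, choose the $W_p$ with independent restrictions, and apply Lemma 2. ∎

### 2. A periodic comb

To prove Theorem 3(b) and (c), we must defeat every bath state. We construct weak cycles that each test a small region of states while barely disturbing the bath. Assume $q\le(d^2-1)^2+1$, which covers both cases. Distances between states are trace distances.

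Choose $\xi_1,\dots,\xi_q\perp|0\rangle$ so that any $d^2$ or fewer of the projectors onto $|0\rangle+\xi_p$ are linearly independent. This can be done one vector at a time. Such projectors span $\mathcal L(\mathcal H_B)$, so each step excludes only finitely many proper real algebraic sets. Put

$$
W_p(\epsilon)=\exp\big[\epsilon\big(|\xi_p\rangle\langle0|-|0\rangle\langle\xi_p|\big)\big].
$$

For a unit vector $\chi$, apply the invertible map $|\chi\rangle\langle\chi|+\epsilon^{-1}(\mathbb 1-|\chi\rangle\langle\chi|)$ to each $W_p(\epsilon)\chi$. The resulting vectors extend continuously to $\epsilon=0$, and they equal $|0\rangle+\xi_p$ at $(\chi,\epsilon)=(|0\rangle,0)$. Linear independence is an open condition. Hence there are $\delta,\epsilon_0>0$ with the following property:

(∗) If $0<\epsilon\le\epsilon_0$ and $\chi$ is within $\delta$ of $|0\rangle$, then any $d^2$ or fewer of the projectors onto the $W_p(\epsilon)\chi$ are linearly independent.

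Choose unitaries $O_1,\dots,O_{N_1}$ such that every pure bath state is within $\delta/2$ of some $O_j|0\rangle$. Put $c=\max_p\|\xi_p\|$, and fix $0<\epsilon\le\epsilon_0$ with $N_1c\epsilon\le\delta^2/4$.

The comb has period $N_1+1$. In cycle $j\le N_1$, its bath unitaries are $O_jW_p(\epsilon)O_j^\dagger$. In the last cycle, they are chosen so that the $q$ maps $W_p(\cdot)W_p^\dagger$ are linearly independent on $\mathcal L(\mathcal H_B)$.

### 3. Proof of Theorem 3(b) and (c)

Suppose a protocol corrects $2(N_1+1)$ consecutive cycles. These include a complete period beginning with cycle $j=1$. Take a branch $m$ with $\mathcal B_m\ne0$ at its beginning, and a unit vector $\varphi\in\mathcal B_m$. By App. A, the rest of the protocol also corrects the bath input $\varphi$, and the resulting bath states stay within the supports (3). Use the maximally mixed logical input.

On each branch, a weak cycle applies to the bath a mixture of unitaries within $c\epsilon$ of $\mathbb 1$ in norm. The instrument does not change the average bath state. Throughout the weak cycles, that average therefore stays within $N_1c\epsilon\le\delta^2/4$ of $\varphi$.

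Choose $j$ with $O_j|0\rangle$ within $\delta/2$ of $\varphi$. Before cycle $j$, the average state $\bar\tau$ has $\langle\varphi|\bar\tau|\varphi\rangle\ge1-\delta^2/4$. Some branch $m'$ thus has a unit vector $\chi\in\mathcal B_{m'}$ with $|\langle\varphi|\chi\rangle|^2\ge1-\delta^2/4$. This $\chi$ is within $\delta$ of $O_j|0\rangle$.

By Theorem 1, Lemma 2, and (∗), the code on branch $m'$ has more than $d^2$ active indices. If $D\le(K-1)d^2$, then $q\le d^2$, and this is impossible. That proves (b).

For a nonadaptive protocol, merge the outcomes of each instrument, so that there is a single branch. Among the active indices in cycle $j$, any $d^2$ give projectors that span $\mathcal L(\mathcal H_B)$, by (∗). The active images of $\chi$ therefore span $\mathcal H_B$, and the bath has full support after cycle $j$. Mixtures of unitaries preserve full support, so it still has full support before the last cycle of the period. Lemma 2 then excludes every code for that cycle. This proves (c). ∎

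## References

[1] Y. L. Len and H. K. Ng, Open-system quantum error correction, Phys. Rev. A **98**, 022307 (2018).

[2] E. Knill and R. Laflamme, Theory of quantum error-correcting codes, Phys. Rev. A **55**, 900 (1997).

[3] D. Kretschmann and R. F. Werner, Quantum channels with memory, Phys. Rev. A **72**, 062323 (2005).

[4] A. Tanggara, M. Gu, and K. Bharti, Strategic code: A unified spatio-temporal framework for quantum error-correction, arXiv:2405.17567.

[5] T. Acharya, P. Mandayam, and H. K. Ng, Syndrome-adapted quantum error correction for non-Markovian noise, arXiv:2611.40533.

[6] E. Knill, R. Laflamme, and L. Viola, Theory of quantum error correction for general noise, Phys. Rev. Lett. **84**, 2525 (2000).

[7] N. Weaver, The "quantum" Turán problem for operator systems, Pacific J. Math. **301**, 335 (2019).

[8] Y. Zhang, Scalar compressions and asymptotically optimal tough error models, preprint, version 2.0 (November 2026), as reported in Ref. [9].

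[9] B. Liu, Rank-two scalar compressions and the dimension threshold for a correctable qubit, arXiv:2612.14414.

[10] S. Lloyd, A. J. Landahl, and J.-J. E. Slotine, Universal quantum interfaces, Phys. Rev. A **69**, 012305 (2004).

[11] G. Kato, M. Owari, and K. Maruyama, Algebra and Hilbert space structures induced by quantum probes, Ann. Phys. **412**, 168046 (2020).

[12] V. Jurdjevic and H. J. Sussmann, Control systems on Lie groups, J. Differential Equations **12**, 313 (1972).

[13] A. Acín, Statistical distinguishability between unitary operations, Phys. Rev. Lett. **87**, 177901 (2001).

[14] H. Maassen and B. Kümmerer, Purification of quantum trajectories, IMS Lecture Notes Monogr. Ser. **48**, 252 (2006).
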